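\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,a4wide}
\newtheorem*{theorem}{Main Theorem}
\newtheorem*{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\numberwithin{equation}{section}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\eps}{\varepsilon}

\title[Kalton's constant lies between 3.018 and 3.035]{Approximate modularity: Kalton's constant\\ lies between 3.018 and 3.035}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
By a theorem of Kalton and Roberts, every 1-additive function on a set algebra lies within a universal distance $K$ of a finitely-additive signed measure. The best bounds in the literature for the optimal constant are $3\le K\le 18.70835$. We prove that $3.018<K<3.035$. We also show that the optimal constant is exactly $4$ when non-negative functions are to be approximated by non-negative measures, and when the measure has to agree with the function on the whole space.
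\end{abstract}
\maketitle

\section{Introduction}

A real function $f$ on an algebra $\mathcal F$ of subsets of $\Omega$ is \emph{$1$-additive} if $f(\varnothing)=0$ and
\[|f(A)+f(B)-f(A\cup B)|\le 1\qquad(A,B\in\mathcal F,\ A\cap B=\varnothing).\]
Throughout, measures are finitely additive and signed. Kalton and Roberts \cite{KR} showed that each such $f$ is within $44.5$ of a measure in the supremum norm. \emph{Kalton's constant} $K$ is the least number that can replace $44.5$. Bondarenko, Prymak, and Radchenko \cite{BPR} obtained $K\le38.8$, and Ho and Kania \cite{HK} have recently reached $K\le18.70835$. Feige, Feldman, and Talgam-Cohen \cite{FFT} studied the variant in which a constant may be added to the measure.

These upper bounds come from cutting sets into pieces and reassembling them along matchings in an expander. We keep this idea of \cite{KR}, as well as the use of a norming functional and of complements to make all point frequencies equal \cite{FFT,HK}. Our graphs, however, only have to match \emph{almost all} of a \emph{random} set of vertices, which allows them to be much sparser.

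\subsection*{Lower bounds}
Pawlik \cite{Paw} proved that $K\ge3/2$. Gnacik, Guzik, and Kania \cite{GGK} raised this to $K\ge3$ by means of explicit non-negative functions. We argue by duality instead: a small value of $K$ would produce a sparse graph with many perfect matchings, and a percolation argument shows that no such graph exists.

\section{Main results}

\begin{theorem}
$3.018<K<3.035$.
\end{theorem}

By compactness it suffices to consider power sets of finite sets \cite[Lemma 2.1]{HK}. There one may add to $f$ a large multiple of the counting measure, so the lower bound holds already for non-negative, monotone functions.

We always write $p=1-q$. Call a 1-additive function $g$ \emph{odd} if $g(D^c)=-g(D)$ for all $D$. For every partition of the ground set into $j\ge2$ possibly empty parts we then have
\begin{equation}\label{part}
|g(D_1)+\dots+g(D_j)|\le j-2.
\end{equation}
Conversely, if $g(\varnothing)=0$ and \eqref{part} holds for $j=2,3$, then $g$ is odd and 1-additive. For $q\in[0,1]$ let $C(q)$ be the supremum of $\E g(S)$ over all finite ground sets, all odd 1-additive $g$, and all random sets $S$ that contain each point with probability $q$. Passing to $-g$ and $S^c$ gives $C(q)=C(p)$. Clearly $C(0)=0$.

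\begin{lemma}\label{red}
Let $\Omega$ be finite, let $f$ be 1-additive on $2^\Omega$, and let $A,B$ be random sets with $p\,\P(\omega\in A)=q\,\P(\omega\in B)$ for all $\omega$. Then $p\,\E f(A)-q\,\E f(B)\le C(q)$. Moreover, $K=\sup_qC(q)$.
\end{lemma}

\begin{proof}
Let $\Omega^*=\Omega\sqcup\{*\}$. The formulae $f^*(D)=f(D)$ and $f^*(\Omega^*\setminus D)=-f(D)$, for $D\subseteq\Omega$, define an odd 1-additive function. Let $S=A$ with probability $p$, and $S=\Omega^*\setminus B$ otherwise. Every point of $\Omega^*$ lies in $S$ with probability $q$, which proves the first claim. By the Hahn--Banach theorem, the distance from $f$ to the measures equals $p\,\E f(A)-q\,\E f(B)$ for some such $q,A,B$. Hence $K\le\sup_q C(q)$. Conversely, for $g,S$ as in the definition of $C(q)$ and any measure $\mu$,
\[\E g(S)=p\,\E(g-\mu)(S)-q\,\E(g-\mu)(S^c)\le\|g-\mu\|_\infty.\qedhere\]
\end{proof}

The proof of the upper bound also gives
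\begin{equation}\label{lin}
C(q)\le3+\tfrac14\min\{p,q\},
\end{equation}
and this determines two related constants exactly.

\begin{corollary}
Let $f$ be a 1-additive function on an algebra of subsets of $\Omega$.
\begin{enumerate}
\item[(a)] If $f\ge0$, then $f$ is within $4$ of a non-negative measure.
\item[(b)] The function $f$ is within $4$ of a measure $\mu$ with $\mu(\Omega)=f(\Omega)$.
\end{enumerate}
In neither statement can $4$ be replaced by a smaller number.
\end{corollary}

\section{Proof of the lower bound}

We need two lemmas on finite multigraphs. We write $V$ and $E$ for the numbers of vertices and edges; loops count twice at their vertex. For oriented edges, $e\to e'$ means that $e'$ starts where $e$ ends and is not the reverse $\bar e$ of $e$. A multigraph with weights $w_e=w_{\bar e}\in(0,1)$ is \emph{subcritical} if there are numbers $y_e>0$ such that
\[y_e\ge w_e\sum_{e\to e'}y_{e'}\quad\text{for every oriented edge }e.\]
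Put $d_{0.62}=2.5855$ and $d_{0.38}=3.6027$. At these two points, the next lemma refines the Alon--Hoory--Linial bound for the growth of non-backtracking walks \cite{AHL}. The quadratic form in its proof is the Bethe Hessian; see \cite{WF}.

\begin{lemma}\label{deg}
For $p\in\{0.62,0.38\}$ there are $w<p$ and $d'<d_p$ such that $2E\le d'V$ for every multigraph that is subcritical with all weights equal to $w$.
\end{lemma}

\begin{proof}
First consider a subcritical multigraph with weights $w_e\le w$. Let $t_e$ be $y_e$ divided by the sum of $y$ over the edges leaving the initial vertex of $e$. Then $t_et_{\bar e}\ge w_e^2(1-t_e)(1-t_{\bar e})$, or equivalently
\[\big((1-w_e^2)t_e+w_e^2\big)\big((1-w_e^2)t_{\bar e}+w_e^2\big)\ge w_e^2.\]
By the AM--GM inequality, for every real function $\phi$ on the vertices and $e=(v,v')$,
\[t_e\phi_v^2+t_{\bar e}\phi_{v'}^2\ge\frac{w_e}{1+w_e}(\phi_v^2+\phi_{v'}^2)-\frac{w_e}{1-w_e^2}(\phi_v-\phi_{v'})^2.\]
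If $\phi\le1$, then $(\phi_v-\phi_{v'})^2\le(1-\phi_v)^2+(1-\phi_{v'})^2$, and summation gives
\[\sum_v\Big(u_v\phi_v^2+\frac{1-u_v}{1-w}(1-\phi_v)^2\Big)\ge0,\qquad u_v=1-\sum_{e\ni v}\frac{w_e}{1+w_e}.\]
Take $\phi_v=(1-u_v)/(1-wu_v)$ if $u_v>0$, and $\phi_v=1$ otherwise. We get
\begin{equation}\label{F}
\sum_vF(u_v)\ge0,\qquad F(u)=u-\frac{(1-w)u_+^2}{1-wu}.
\end{equation}
The function $F$ is concave on $(-\infty,1]$. We now compute with $w=p$. The resulting bounds are continuous in $w$ and the numerical conditions used are strict, so this suffices.

Let $w=0.38$. A vertex of degree $j$ has $u_v=1-19j/69$. By concavity, $F(u_v)$ is at most the affine function of $j$ that agrees with it at $j=3,4$, where its values are $0.15383\ldots$ and $-0.10144\ldots$. Thus \eqref{F} gives $2E\le3.60261\,V$.

Let $w=0.62$. We may suppose that $E>V$. Deleting vertices of degree at most $1$ and components that are cycles does not lower $E/V$, so suppose that there are none. Suppress the vertices of degree $2$, giving an edge of length $j$ the weight $w^j$. This preserves subcriticality. Let $j_v\ge3$ be the degree of a remaining vertex and $\ell_v$ the total length of its edges. The sequence $\eta_j=w^j/(1+w^j)$ is convex. Put $\vartheta=\eta_1-\eta_2=0.105050\ldots$ and $u_0=1-2\eta_1-\eta_2=-0.043097\ldots$. Since $\eta_j\ge\eta_1-(j-1)\vartheta$ and $\eta_1+\vartheta>4.6\,\vartheta$,
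\[u_v\le u_0+\vartheta(m_v-4),\qquad m_v=\ell_v-4.6(j_v-3).\]
The function $\bar F(m)=\sup\{F(u):u\le1,\ u\le u_0+\vartheta(m-4)\}$ is concave, with $\bar F(4)=u_0$ and $\bar F(5)=0.060436\ldots$. The line through these two values is $c(m-m_0)$, where $c=0.10353\ldots$ and $m_0=4.41626\ldots$. It dominates $\bar F$ outside $(4,5)$, and inside it falls short by at most $\vartheta-c<c(4.6-m_0)$. As $m_v$ is an integer when $j_v=3$, in all cases
\[F(u_v)\le c\big(\ell_v-m_0(j_v-2)\big).\]
By \eqref{F}, $E\ge m_0(E-V)$ for the graph before suppression. Hence $2E\le2.58544\,V$.
\end{proof}

Call a set of edges \emph{sparse} if they can be assigned to distinct endpoints. Equivalently, each of its components has at most one cycle.

\begin{lemma}\label{col}
Let $p\in\{0.62,0.38\}$ and let $N$ be sufficiently large. Suppose that the edges of a multigraph are coloured with $1,\dots,N$ so that every edge set using at most $pN$ colours is sparse. Then $2E\le d_pV$.
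\end{lemma}

\begin{proof}
Take $w,d'$ from Lemma~\ref{deg} and write $w=p'\theta$ with $p'<p$ and $\theta<1$. Fix a large integer $D$ and a small $\eps>0$. By splitting vertices we make all degrees at most $D$. This preserves the hypothesis and adds at most $2E/D$ vertices.

Open each colour independently with probability $p'$. For an oriented edge $e$, let $B_e$ be the sum of $\theta^{\,\mathrm{length}-1}$ over all open non-backtracking walks starting with $e$. Thus $B_e=1_{\{e\text{ open}\}}(1+\theta\sum_{e\to e'}B_{e'})$. Let $B_v$ be the sum of $B_e$ over the edges leaving $v$, with one largest term omitted.

Suppose that at most $pN$ colours are open. Orient the open edges so that at most one enters each vertex. An open non-backtracking walk whose first step follows this orientation follows it throughout, and it is determined by its length and last edge. Hence $\sum_vB_v\le E/(1-\theta)$.

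For $S=2^j(1-\theta)^{-2}$, $0\le j<M$, let $\pi_v=\P(B_v>(1-\theta)S)$. The sum of those $S$ for which $B_v>(1-\theta)S$ is at most $2B_v/(1-\theta)$. So one of these $M$ values satisfies
\[S\sum_v\pi_v\le\frac{2E}{(1-\theta)^2}\Big(\frac1M+2^M\,\P(\text{more than $pN$ colours are open})\Big)\le\frac{\eps E}{D^2},\]
provided that first $M$ and then $N$ are large, independently of the graph.

Put $y_e=\E\min\{B_e,S\}>0$, and let $e$ end at $v$. If $B_v\le(1-\theta)S$, then
\[\min\Big\{1+\theta\sum_{e\to e'}B_{e'},S\Big\}\ge1+\theta\sum_{e\to e'}\min\{B_{e'},S\},\]
because the right-hand side is at most $1+\theta(2-\theta)S\le S$. Otherwise this inequality fails by at most $DS$. Increasing functions of independent variables are non-negatively correlated (Harris's inequality \cite{Har}), so
\[y_e\ge p'\Big(1+\theta\sum_{e\to e'}y_{e'}-DS\pi_v\Big).\]
Delete the edges at vertices with $DS\pi_v>1$. There are at most $\eps E$ of them, and what remains is subcritical with weights $w$. Thus $2(1-\eps)E\le d'(V+2E/D)$, which gives the claim for suitable $\eps$ and $D$.
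\end{proof}

\begin{proof}[Proof of the lower bound in the Main Theorem]
Let $q=0.38$. Fix $M$ and then a large multiple $N$ of $50$. Let $\Omega$ consist of the $qN$-element subsets of $\{1,\dots,N\}$, and put $S_i=\{\omega\in\Omega:i\in\omega\}$. By Lemma~\ref{red}, $\frac1N\sum_ig(S_i)\le K$ whenever $g$ satisfies \eqref{part} for partitions into two or three non-empty sets.

\emph{The dual graph.} Take a rational optimal solution of the dual of this linear programme and clear denominators. We obtain an integer $n>0$ and two lists of such partitions, called left and right, with two properties. First, the parts of the left partitions together with $n/N$ copies of each $S_i$ form the same multiset as the parts of the right partitions. Second, the numbers $L,R$ of three-part partitions in the two lists satisfy $L+R\le Kn$.

Pairing equal sets gives a bipartite multigraph whose edges are labelled by sets. It has $n$ left leaves, with labels $S_i$, and at every other vertex the labels partition $\Omega$. Discard the components that are cycles, and let $L_2,R_2$ count the vertices of degree $2$. Counting all edges, and then those whose label contains a given point, we find
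\begin{equation}\label{bal}
n+3L+2L_2=3R+2R_2,\qquad qn+L+L_2=R+R_2.
\end{equation}
In particular, $R-L=(p-q)n$.

Follow a leaf through vertices of degree $2$. The labels alternate between $S_i$ and $S_i^c$. We therefore arrive at a right cubic vertex along the label $S_i$, or at a left cubic vertex along the label $S_i^c$. Distinct leaves lead to distinct vertices, because $S_i\cap S_j$ and $S_i^c\cap S_j^c$ are non-empty. Let $\rho$ of these vertices be right and $\lambda=n-\rho$ left. We claim that
\begin{equation}\label{half}
R-qn\ge\frac2{d_p}(n+\lambda)-\frac{6R}M.
\end{equation}

\emph{Proof of the claim.} Let $\chi(D)$ be the least number of sets $S_i$ that cover $D$. This function is monotone and subadditive, and $\chi(\Omega)=pN+1$. Choose $T\in\{1,2,4,\dots,2^{M-1}\}$ so that at most $3R/M$ right cubic vertices have a label $D$ with $T<\chi(D^c)\le2T$. Call these vertices exceptional. An edge with label $D$ is \emph{small} if $\chi(D)\le T$, \emph{large} if $\chi(D^c)\le T$, and \emph{generic} otherwise. We may assume that $3T\le pN$. Then no edge is both small and large, and no vertex has three small edges. All edges adjacent to a large edge are small.

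Put $\nu_j=(1-j(1-2/d_p))_+$, and let $V_0$ be the set of non-leaf left vertices with no large edge. Consider a right vertex $r$ with exactly two generic edges; both end in $V_0$. Set $j(r)=0$ if $r$ has degree $2$. Otherwise its third label $D$ is small, and we set $j(r)=\chi(D)$.

Starting from $V_0$, build a multigraph $\Gamma$ as follows. For each such $r$ with $\nu_{j(r)}>0$, join the left ends of its generic edges by a path of length $j(r)$, coloured by the indices in a smallest cover of $D$. For $j(r)=0$ this means identifying the two ends. These identifications form no cycle. Indeed, on a cycle whose right vertices have degree $2$, the edges containing any given $\omega$ cover all its left vertices too, so the cycle would be a whole component.

Given at most $pN$ colours, choose $\omega\in\Omega$ avoiding them. If the path of $r$ uses only these colours, then $\omega$ belongs to one of the two generic labels at $r$. Assign the path to the corresponding end. These ends are distinct, as the labels at a left vertex are disjoint. Sparseness survives subdividing, contracting, and attaching pendant or isolated paths, so Lemma~\ref{col} applies to $\Gamma$. If $m$ right vertices were used, then $\Gamma$ has $E=\sum j(r)$ edges and $|V_0|+E-m$ vertices. Consequently
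\begin{equation}\label{V0}
|V_0|\ge\sum_r\nu_{j(r)}.
\end{equation}

Give an edge with label $D$ the charge $-\nu_{\chi(D)}$ if it is small, $1+\nu_{\chi(D^c)}$ if it is large, and $0$ if it is generic. The charges at a leaf add up to $-\nu_1$. At a vertex of $V_0$ they add up to at most $0$, and at any other left vertex to at most $1$. At the $\lambda$ vertices found above the sum is exactly $1-\nu_1$. So the total charge is at most
\[L+L_2-|V_0|-\nu_1(n+\lambda).\]
Now sum the charges at a right vertex $r$, adding $\nu_{j(r)}$ if it has exactly two generic edges. In degree $2$ the result is $1$. In degree $3$ it is $0$ if at most one edge is small. If two are small, it is at least $-2$. If in addition $r$ is not exceptional, then the third edge is large and the result is non-negative, because $1-\nu_j$ is increasing and subadditive in $j$. By \eqref{V0}, the total charge is at least $R_2-|V_0|-6R/M$. Comparing the two estimates and using \eqref{bal} proves \eqref{half}.

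\emph{Conclusion.} Prolong each leaf by an edge labelled $S_i^c$, exchange the two sides, and replace every $\omega$ by its complement. The same argument now gives
\[L-pn\ge\frac2{d_q}(n+\rho)-\frac{6L}M.\]
With $x=(K-3)/2$ we have $R-qn\le(2p+x)n$ and $L-pn\le(2q+x)n$. Since $\lambda+\rho=n$ and $M$ is arbitrary, $d_p(2p+x)+d_q(2q+x)\ge6$. That is,
\begin{equation}\label{low}
K\ge3+\frac{4(3-pd_p-qd_q)}{d_p+d_q}=3+\frac{0.111856}{6.1882}>3.018.\qedhere
\end{equation}
\end{proof}

\section{The constants $C(q)$}

We now bound $C(q)$ from above for $0<q\le1/2$. Consider a bipartite multigraph in which some vertices of degree $2$ are \emph{marked}. Independently, each marked left vertex is \emph{present} with probability $q$, and each marked right vertex with probability $p$. Unmarked vertices are always present.

\begin{lemma}\label{match}
Let $G_n$ be random graphs of this kind, with bounded degrees, $O(n)$ vertices, and $O(1)$ vertices of degree less than $2$. Suppose that the expected number of marked vertices is $mn+o(n)$, where $m>0$, and that a maximum matching of the present vertices misses $o(n)$ of them in expectation. Then
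\[C(q)\le1+\liminf_{n\to\infty}\frac1{mn}\,\E\sum_v(\deg v-2).\]
\end{lemma}

\begin{proof}
Fix $\Omega,g,S$ as in the definition of $C(q)$, and attach independent copies $S_v$ of $S$ to the marked vertices. For $\omega\in\Omega$, regard a marked left vertex as present if $\omega\in S_v$, and a marked right vertex as present if $\omega\notin S_v$. Choose a maximum matching $M_\omega$ and put $D_e=\{\omega:e\in M_\omega\}$.

As $\Omega$ is fixed and finite, the following holds outside an expected $o(n)$ vertices. The sets $D_e$ at $v$ partition $\Omega$, $S_v$, or $S_v^c$, according as $v$ is unmarked, marked left, or marked right. Let $\Sigma_v=\pm\sum_{e\ni v}g(D_e)$, with the plus sign on the left. At these vertices, \eqref{part} gives $0\le\Sigma_v+\deg v-2$ if $v$ is unmarked, and $g(S_v)\le\Sigma_v+1$ if $v$ is marked. Since $\sum_v\Sigma_v=0$ and $g$ is bounded, summing and taking expectations proves the claim.
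\end{proof}

The matchings will come from the monomer--dimer recursion, used as by Bordenave, Lelarge, and Salez \cite{BLS}. Suppose that $G_n$ converges locally to a random tree and that $|G_n|/n$ tends to a constant. The \emph{density} of a class of vertices of the tree is this constant times the probability that the root belongs to the class.

\begin{lemma}\label{cav}
The oriented edges of the tree can be given signals $0,1$, each a function of the subtree behind that edge, so that:
\begin{itemize}
\item a right vertex sends $1$ along an edge exactly when it is present and receives $1$ along all its other edges;
\item a left vertex sends $0$ along an edge exactly when it is present and receives $0$ along all its other edges.
\end{itemize}
Moreover, a maximum matching in $G_n$ misses at most $\Phi n+o(n)$ present right vertices in expectation. Here $\Phi$ is the density of present right vertices receiving only $1$'s, minus the density of present left vertices receiving at least two $1$'s.
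\end{lemma}

\begin{proof}
Let $\xi_v$ be the indicator of presence. For $\eps>0$ consider the equations
\[x_{\ell r}=\frac{\xi_\ell}{1+\sum_{r'\ne r}y_{r'\ell}},\qquad y_{r\ell}=\frac{\xi_r}{\eps+\sum_{\ell'\ne\ell}x_{\ell'r}},\]
where $\ell$ is left, $r$ is right, and the sums run over neighbours. Iteration from $x\equiv1$ converges monotonically to a solution. The weights
\[\frac{x_{\ell r}y_{r\ell}}{1+x_{\ell r}y_{r\ell}}=\frac{\xi_\ell y_{r\ell}}{1+\sum_{r'}y_{r'\ell}}=\frac{\xi_rx_{\ell r}}{\eps+\sum_{\ell'}x_{\ell'r}}\]
form a fractional matching of the present vertices. As $\eps\downarrow0$, the numbers $x$ decrease and the numbers $y$ increase. Let $\ell$ send $1$ to $r$ if $x_{\ell r}\to0$, and let $r$ send $1$ to $\ell$ if $y_{r\ell}\to\infty$. The two rules follow.

At a present right vertex receiving a $0$, the total weight of the edges bringing $0$ tends to $1$. At a present left vertex receiving two $1$'s, the total weight also tends to $1$, and all its edges carry $1$ to the right. The two sets of edges are disjoint. So the limiting weight density is at least the density of present right vertices minus $\Phi$.

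For fixed $\eps$, approximate the weights in mean by functions of finite neighbourhoods and copy them to $G_n$. Restoring the vertex constraints costs an arbitrarily small density. Finally, in a bipartite graph there is a matching at least as large as any fractional matching.
\end{proof}

\subsection{The graphs}
Fix $\beta\ge\gamma>0$ with $\beta+\gamma\le1/5$, and set
\[\sigma=\beta+\gamma,\qquad\delta=\beta-\gamma,\qquad\kappa=1+\delta-\frac{2\delta}{3p},\qquad k=\frac{\kappa p}q.\]
Let $U$ be uniform on $[0,1]$ and $k_i=\lfloor U+ik\rfloor-\lfloor U+(i-1)k\rfloor$. Place $n$ right vertices, called \emph{hubs}, in a row. We use two kinds of half-edges, \emph{stubs} and \emph{links}. The $i$th hub has $k_i$ stubs. Fill the gaps between consecutive hubs independently, as follows.
\begin{itemize}
\item With probability $1-\sigma$, insert one left vertex, adjacent to both hubs and having one stub.
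\item With probability $\beta$, insert two left vertices, one adjacent to each hub, each having one stub and one link.
\item With probability $\gamma$, insert no vertex and give each of the two hubs a link.
\end{itemize}
On each side, pair the stubs uniformly at random and attach each pair to a new marked vertex of the other side. Likewise, on each side, group the links into random triples and attach each triple to a new unmarked vertex of the other side. Discard the $O(1)$ leftover half-edges. (A similar mixture of long paths and random connections occurs in the codes of Pfister and Sason \cite{PS}.)

The densities of present left and right vertices are
\[1+\delta+\tfrac23\gamma+\tfrac12kq\qquad\text{and}\qquad1+\tfrac23\beta+\tfrac12p(1+\delta).\]
They are equal by the choice of $k$. The marked vertices have density $m=(k+1+\delta)/2=(3+\delta)/(6q)$, and $\frac1n\E\sum_v(\deg v-2)\to2m+\frac23\sigma$. As in any configuration model with bounded degrees, the local limit is a tree in which the subtrees beyond different stubs and links are independent. By Lemmas~\ref{match} and~\ref{cav},
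\begin{equation}\label{cost}
\Phi\le0\quad\Longrightarrow\quad C(q)\le3+\frac{4q\sigma}{3+\delta}.
\end{equation}

Let us compute $\Phi$. Let $a=1-\alpha$ and $b$ be the probabilities that a typical right stub and a typical left stub, respectively, carry $1$ towards the marked vertex. A right stub then brings in $0$ with probability $u=q\alpha$, and a left stub brings in $1$ with probability $v=pb$. Let $s$ be the probability that a hub sends $1$ into an adjacent gap, averaged over both directions, and put $X=v+(1-v)s$. A left link brings in $1$ with probability $X^2$, and a right link with probability $2s-s^2$.

With probability $z=(1-\sigma)(1-v)$, a gap passes on the signal of the preceding hub. Otherwise its output does not depend on that hub, and in this way it emits $1$ with probability
\[\pi=(1-\gamma)v+\beta(1-v)X^2+\gamma(2s-s^2).\]
Therefore
\[s=\pi G,\qquad G=\sum_{j\ge1}z^{j-1}\,\E(1-u)^{k_1+\dots+k_j}.\]

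Call an edge \emph{hot} if it carries $1$ both ways. All edges at a right vertex are hot if it is present and receives only $1$'s; otherwise none is. So we may count each hub by assigning one half to each of its hot edges into the two adjacent gaps. The marked right vertices contribute $\frac12(1+\delta)pb^2$, which equals the density of hot left stubs minus $\frac12(1+\delta)pb^2$. Assign these hot stubs to their gaps as well, and share each vertex attached to links equally among its three links. The three kinds of gap then contribute, respectively,
\[vs,\qquad vs-(1-v)sX^2+\tfrac23X^3,\qquad s(2s-s^2)-\tfrac23(3s^2-2s^3)=\tfrac13s^3.\]
The marked left vertices contribute $-\frac12kqa^2$. Altogether,
\[\Phi=-\tfrac12kqa^2-\tfrac12(1+\delta)pb^2+(1-\gamma)vs+\beta\big(\tfrac23X^3-(1-v)sX^2\big)+\tfrac13\gamma s^3.\]
Put $H=1/G-(1-z)$, $t=1-s$, $b_0=1-t^2$, and $e=b-b_0$. Add $s(\pi-s/G)=0$ to $\Phi$, expand $X=s+vt$, and use $3s^2-2s^3=b_0^2-s^2t^2$. The result is
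\begin{equation}\label{Phi}
-\frac{2\Phi}p=\kappa\Big(a^2+\frac{2Hs^2}{kq}-b_0^2\Big)+(1+\delta)e^2+4\beta t^2\psi(b)-\frac{2\delta}{3p}s^2t^2,
\end{equation}
where $\psi(b)=sb-psb^2-\frac13p^2tb^3$.

\subsection{An estimate for $H$}
If $u=0$, then $H=0$. Otherwise put $\tau_1=u/(2-u)$ and $\tau_2=(1-z)/(1+z)$. The following argument is a form of Thomson's principle for electrical networks.

\begin{lemma}\label{H}
We have
\[\frac1H\le\frac1{ku}-\frac{k+1}{2k}+\frac{k^3\tau_1+\tau_2}{6k^2}.\]
If $k=1+r$ with $0\le r\le\frac12$, then for either $j\in\{1,2\}$ the last numerator may be decreased by $P_j^2\tau_j/\big(P_j+Q_j(\tau_j^{-2}-1)\big)$, where
\[P_1=1+r^3,\quad Q_1=\tfrac32r(1-r^2),\qquad P_2=1-3r+3r^2,\quad Q_2=\tfrac32r(1-2r).\]
\end{lemma}

\begin{proof}
Form a two-sided word whose $i$th block consists of $k_i$ letters of type $1$ followed by one letter of type $2$. For a bounded stationary function $h$ on the positions between letters, let $\Delta h$ be its increment across a letter and $\bar h$ the mean of its two values there. Let $\langle\cdot\rangle_j$ denote the expected sum over the letters of type $j$ in one block. By telescoping,
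\begin{equation}\label{tel}
\textstyle\sum_j\langle\bar h\,\Delta h'+\bar h'\,\Delta h\rangle_j=0
\end{equation}
for any two such functions.

Let $\zeta$ be the stationary function that is multiplied by $1-u$ across type $1$, while $1-\zeta$ is multiplied by $z$ across type $2$. Then $\Delta\zeta=2\tau_j(j-1-\bar\zeta)$ on type $j$. Before a letter of type $2$ the mean of $\zeta$ is $(1-z)G$. Hence $W=\langle\Delta\zeta\rangle_2$ satisfies $1/W=1/(1-z)+1/H$. If $\langle\Delta h\rangle_2=1$, then \eqref{tel} gives
\[W=\sum_j\Big\langle\frac{(\Delta\zeta)^2}{2\tau_j}\Big\rangle_j,\qquad1=\sum_j\Big\langle\Delta\zeta\Big(\frac{\Delta h}{2\tau_j}-\bar h\Big)\Big\rangle_j.\]
By the Cauchy--Schwarz inequality and \eqref{tel} once more,
\begin{equation}\label{thom}
\frac1W\le\sum_j\Big\langle\frac{(\Delta h)^2}{2\tau_j}+2\tau_j\bar h^2\Big\rangle_j.
\end{equation}
Let $m_i+\frac12$ be the fractional part of $U+ik$. Let $h$ rise from $m_i/k-\frac12$ to $m_i/k+\frac12$ across the $i$th letter of type $2$, and fall by $1/k$ across each letter of type $1$. The values $\bar h$ are uniform on $[-\frac12,\frac12]$ for type $1$ and on $[-\frac1{2k},\frac1{2k}]$ for type $2$. Thus $\langle\bar h^2\rangle_1=k/12$ and $\langle\bar h^2\rangle_2=1/(12k^2)$, which proves the first claim.

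Now let $k=1+r$ and $n_i=(m_{i-1}+m_i)/2$. Given $k_i=1$ or $k_i=2$, the variable $n_i$ is uniform on a centred interval of length $1-r$ or $r$, respectively. Let $h_1$ equal $m_i/k$ on both sides of the $i$th letter of type $2$ and be linear in between. Let $h_2$ equal $n_i/k$ along the $i$th run of type $1$. So $h_j$ changes only across type $j$, and there $k(\bar h,\bar h_j,\Delta h_j)$ equals
\[\begin{array}{lll}
j=1:&(n_i,n_i,r)\text{ if }k_i=1,&\big(n_i\pm\frac12,\ n_i\pm\frac{1-r}4,\ -\frac{1-r}2\big)\text{ otherwise};\\[3pt]
j=2:&(m_i,m_i,r)\text{ if }|m_i|<\frac12-r,&\big(m_i,\ m_i-\frac14\operatorname{sgn}m_i,\ r-\frac12\big)\text{ otherwise}.
\end{array}\]
Integrating, we obtain
\[12k^2\langle\bar h\bar h_j\rangle_j=P_j,\qquad12k^2\langle\bar h_j^2\rangle_j=P_j-Q_j,\qquad12k^2\langle(\Delta h_j)^2\rangle_j=4Q_j,\]
and $\langle\Delta h_j\rangle_j=0$. Use $h-\lambda h_j$ in \eqref{thom}, with $\lambda=P_j/(P_j+Q_j(\tau_j^{-2}-1))\in[0,1]$. The term of type $j$ decreases by the stated amount divided by $6k^2$. The other term does not increase, since there the centres $m_i$ or $n_i$ are merely multiplied by $1-\lambda$.
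\end{proof}

\subsection{The sign of $\Phi$}
Put $z_0=q(1-\sigma)$. Let $c_1=c_2=0$ or, if $1\le k\le\frac32$, let $c_1,c_2\in[0,\frac13]$ be any numbers with
\begin{equation}\label{cj}
c_1\le\frac{P_1^2}{k^3(P_1+4pQ_1/q^2)},\qquad c_2\le\frac{P_2^2}{P_2+4z_0Q_2/(1-z_0)^2}.
\end{equation}
Define
\begin{gather*}
E_0=\frac{q^2}{6\kappa p}\cdot\frac\sigma{2-\sigma},\quad E_1=\frac{\kappa^2p^2}{6(1+p)},\quad E_2=\frac{q^2}{6\kappa p}\cdot\frac{1-z_0}{1+z_0},\quad E_3=\frac\delta2\Big(q-\frac13\Big)_+,\\
\eps_0=E_0+(1-c_1)E_1+E_3,\qquad\eps_1=(1-c_2)E_2+E_3,\\
\eps_2=(1+3c_1)E_1+(1+3c_2)E_2.
\end{gather*}

\begin{lemma}\label{sign}
We have $\Phi\le0$ provided that
\begin{enumerate}
\item[(i)] $\kappa\eps_0+\frac58\beta^2+\frac\delta{12p}\le\beta$,
\item[(ii)] $1.03\,\kappa\eps_1+\frac\delta{3p}\le2q\beta$,
\item[(iii)] $\kappa(\eps_1+\eps_2+2E_2)+\frac{15}8\beta^2+1.7\,p\beta\le\frac\kappa4$,
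\item[(iv)] $\eps_0,\eps_2\le0.1$, $\eps_1\le0.029$, and $\sigma+\kappa E_2\le0.2$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $J$ be the expression multiplied by $\kappa$ in \eqref{Phi}, and let $Z=8s^2t^2/(1+s)^2$. We shall prove that
\begin{align}
J+E_2e^2&\ge Z\big[(\tfrac14-\eps_1-\eps_2-2E_2)st-\eps_0t-1.03\,\eps_1s\big],\label{A}\\
(1+\delta-\kappa E_2)e^2+4\beta t^2\psi(b)&\ge Z\big[\beta(t+2qs-1.7\,pst)-\tfrac58\beta^2(t+3st)\big].\label{B}
\end{align}
Also $\frac{2\delta}{3p}s^2t^2\le Z\frac\delta{12p}(t+4s)$. Hence \eqref{Phi} is at least $Z$ times a linear combination of $t$, $s$, and $st$, whose coefficients are non-negative by (i), (ii), and (iii), respectively.

\emph{Proof of \eqref{A}.} Let $x_1,x_2$ be the ratios of $\tau_1,\tau_2$ to their values at $\alpha=1$ and $b=1$. By convexity, $x_1\le\alpha$ and $x_2\le b+(1-b)E_0/E_2$. Average the two refinements in Lemma~\ref{H} with weights $t$ and $s$, or use its first claim if $c_1=c_2=0$. Since $P_j\ge Q_j$, we get
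\[\frac{kq}H\le\frac1\alpha-\frac12+E_3+E_1(x_1-tc_1x_1^3)+E_2(x_2-sc_2x_2^3).\]
The right-hand side increases with $x_1,x_2\in[0,1]$, and $b^3\ge3b-2$. Therefore
\begin{gather}
J\ge(1-\alpha)^2+\frac{2s^2\alpha}{1-\alpha/2+\alpha\eps(\alpha)}-b_0^2,\label{J}\\
\eps(\alpha)=E_3+E_1(\alpha-tc_1\alpha^3)+E_0(1-b)+E_2\big(b-sc_2(3b-2)\big).\notag
\end{gather}
This also holds for $\alpha=0$. Both $\eps$ and $\eps'$ take values in $[0,\frac14]$, so the derivative in $\alpha$ of the right-hand side of \eqref{J} is at least $2s^2-2(1-\alpha)$. In bounding it from below we may thus assume that $\alpha\le1-s^2$. Using $1-s^2=t+st$ and $b_0=s+st$, we then have
\[\eps(\alpha)\le\eps(1-s^2)\le\bar\eps+E_2|e|,\qquad\bar\eps=\eps_0t+\eps_1s+\eps_2st.\]
Let $x=2s/(1+s)$, so that $\alpha x\le2st$. Apply $s^2/y\ge2s\alpha x-\alpha^2x^2y$ with $y=1/\alpha-1/2+\eps(\alpha)$, and note that $2|e|\alpha^2x^2\le e^2+16s^4t^4\le e^2+2stZ$. This gives
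\[J+E_2(e^2+2stZ)\ge(1-\alpha)^2+2sx^2\alpha+(1-2\bar\eps)x^2\alpha^2-b_0^2.\]
Put $D=1+2s+5s^2-8\bar\eps s^2$. The minimum of this quadratic over $\alpha\in\mathbb R$ is
\[1-b_0^2-\frac{t^2(1+3s+4s^2)^2}{(1+s)^2D}=Z\Big(\frac{st}4-\bar\eps+\frac{\frac18st^2(2+5s)-\bar\eps st(2+st)-8\bar\eps^2s^2}{D}\Big).\]
By (iv), $\bar\eps\le\eps_1s+0.1\,t(1+s)\le\frac18$. Hence $D\ge6s$ and $D\ge8s^2(1-\eps_1)$, while the last numerator is at least
\[st^2\big[\tfrac18(2+5s)-0.225(1+s)-0.08\,s(1+s)^2\big]-6\eps_1s^2t-8\eps_1^2s^3.\]
The square bracket is concave and positive at $s=0,1$. So the last fraction is at least $-\eps_1st-\eps_1^2s/(1-\eps_1)$, and \eqref{A} follows.

\emph{Proof of \eqref{B}.} We have
\[\psi(b)=\psi(b_0)+s\Theta e-\big(ps+\tfrac13p^2t(2b_0+b)\big)e^2,\qquad\Theta=1-2pb_0-p^2b_0t(1+t).\]
Here $1\ge\Theta\ge1-(1-t^2)(2+t+t^2)\ge-1-st$. The bracket in front of $e^2$, multiplied by $4t^2$, is at most $4t^2-\frac83t^5\le2$. By (iv), the left-hand side of \eqref{B} minus $4\beta t^2\psi(b_0)$ is therefore at least
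\[0.8\,e^2-4\beta st^2(1+st)|e|\ge-5\beta^2s^2t^4(1+st)^2\ge-\tfrac58\beta^2Zt(1+3s).\]
The last step uses $t(1+s)^2\le1+st$ and $(1+st)^3\le1+3s$. Finally, $p^2\le p$ gives
\begin{align*}
4t^2\psi(b_0)&\ge Z\big[\tfrac12(1+s)^2(2-s)(q+pt^2)-\tfrac16pst(2-s)^3(1+s)^2\big]\\
&=Z\big[q(1+\tfrac32s-\tfrac12s^3)+pt-\tfrac16pst(10+2t-5t^2-2t^3-t^4+t^5)\big]\\
&\ge Z(t+2qs-1.7\,pst).\qedhere
\end{align*}
\end{proof}

\subsection{The choice of parameters}
\begin{proof}[Proof of the upper bound in the Main Theorem and of \eqref{lin}]
We use the following parameters. The last two columns are explained below.
\[\begin{array}{c|cc|cc|cc}
q&\beta&\gamma&c_1&c_2&\text{(i)}&\text{(ii)}\\\hline
(0,\,0.14]&0.089&0.089&0&0&7&0\\
{[0.14,\,0.24]}&0.078&0.032&0&0&11&9\\
{[0.24,\,1/3]}&0.065&0.015&0&0&6&9\\
{[1/3,\,0.38]}&0.052&0.017&0&0&4&7\\
{[0.38,\,0.4]}&0.047&0.019&0&0&5&2\\
{[0.4,\,0.425]}&0.043&0.019&0.03&0.09&2&4\\
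{[0.425,\,0.44]}&0.039&0.021&0.058&0.09&3&2\\
{[0.44,\,0.45]}&0.036&0.022&0.09&0.11&3&3\\
{[0.45,\,0.47]}&0.034&0.022&0.12&0.15&5&1\\
{[0.47,\,0.5]}&0.026&0.026&0.24&0.16&4&2
\end{array}\]

We first check \eqref{cj}. In the last five rows, $1\le k\le p/q\le\frac32$. The bound on $c_1$ is at least $k^{-3}(1+6pr(1-r^2)/q^2)^{-1}$. We may evaluate this with $k=p/q$ at the left endpoint, obtaining at least $0.031$, $0.0585$, $0.0901$, $0.123$, $0.248$. With $x=1-2r\ge5-2/q$, the reciprocal of the bound on $c_2$ is
\[\frac4{1+3x^2}+\frac{48z_0}{(1-z_0)^2}\cdot\frac{x(1-x)}{(1+3x^2)^2}.\]
The last fraction is at most $2/15$ and decreases on $[0.26,1]$. Take $z_0$ at the right endpoint. In the sixth row, bound the first and last fractions by $4$ and $2/15$; in the later rows, take $x=5-2/q$ at the left endpoint. The bounds on $c_2$ are then at least $0.0904$, $0.093$, $0.12$, $0.1502$, $0.26$.

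For (i) and (ii), note that $\kappa E_0$ and $\kappa E_2$ do not involve $\kappa$, that $\kappa E_3\le E_3$, and that $\kappa$ is non-increasing in $q$. Replace $\kappa E_3$ by $E_3$, and replace the factor $\kappa^3$ in $\kappa E_1$ by its value at the left endpoint. Both left-hand sides become convex in $q$. Indeed, $\kappa E_2$ is a positive combination of $q^2/p$ and $q^2/(1+z_0)$, and the other terms are plainly convex. So it is enough to check the two endpoints. The last two columns give the smaller of the two differences between the right- and left-hand sides, in units of $10^{-4}$ and rounded down. The entry $0$ is the equality $0=0$ at $q=0$.

In the first row $\kappa=1$, and the left-hand side of (iii) is convex and less than $0.2495$ at both endpoints. In the other rows $\kappa>0.99$, and bounding each term by its larger endpoint value gives less than $0.23$. The same termwise bounds give (iv).

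Lemma~\ref{sign} and \eqref{cost} now apply for all $q\in(0,\frac12]$. The largest value of $4q\sigma/(3+\delta)$ in the table is $0.1056/3.018<0.035$, in the seventh row. Moreover, $4\sigma/3<\frac14$ throughout. Together with $C(q)=C(p)$ and Lemma~\ref{red}, this completes the proof.
\end{proof}

\subsection{Approximation by restricted measures}
\begin{proof}[Proof of the Corollary]
Both restrictions on the measure are closed under pointwise limits, so for the upper bounds we may again take $\Omega$ finite.

(a) By separation, the distance from $f$ to the non-negative measures equals $p\,\E f(A)-q\,\E f(B)$ for some $q,A,B$ with $p\,\P(\omega\in A)\le q\,\P(\omega\in B)$ for all $\omega$. Delete points of $B$ at random to obtain $B'\subseteq B$ for which equality holds. As $f\ge0$, we have $f(B)\ge f(B')-1$. By Lemma~\ref{red} and \eqref{lin}, the distance is at most $C(q)+q\le4$.

(b) Subtracting a measure, assume that $f(\Omega)=0$. Then $|f(D)+f(D^c)|\le1$ for all $D$. The distance in question equals $p\,\E f(A)-q\,\E f(B)$, where now $p\,\P(\omega\in A)-q\,\P(\omega\in B)$ is constant. Let $S=A$ with probability $p$, and $S=\Omega\setminus B$ otherwise. All points lie in $S$ with the same probability $r$. Add $*$ to $S$ on an event of probability $r$ that differs from the second alternative with probability $|r-q|$. Evaluating $f^*$ shows that the distance is at most $C(r)+|r-q|\le C(r)+\max\{r,1-r\}\le4$.

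For sharpness we adapt the functions of \cite{GGK}. Let $\Omega$ consist of the two-element subsets of $\{1,\dots,N\}$, and let $S_i$ consist of those containing $i$. Put $h(\varnothing)=0$, $h(D)=3$ if $D$ contains some $S_i$, and $h(D)=1$ otherwise. The sets $S_i$ intersect pairwise, so $h$ is 1-additive. Both examples are defined on $\Omega^*$.

For (a), let $f(\varnothing)=f(\{*\})=0$. For non-empty $D\subseteq\Omega$, let $f(D)=4|D|-h(D)$ and $f(D\cup\{*\})=f(D)-1$. This function is non-negative and 1-additive. Given a measure $\mu\ge0$ within $c$ of $f$, put $\nu(D)=4|D|-\mu(D)$.

For (b), let $f(D)=h^*(D)-1_{\{*\in D\}}$ for $D\ne\Omega^*$, and $f(\Omega^*)=0$. This function is 1-additive, and $f(\Omega^*\setminus S_i)=-4$. Let $\nu$ be a measure within $c$ of $f$ with $\nu(\Omega^*)=0$.

In both cases $\nu(S_i)\ge4-c$ and $\nu(\Omega)\le3+c$. Every point of $\Omega$ lies in exactly two sets $S_i$, so $N(4-c)\le2(3+c)$. Thus $c\ge(4N-6)/(N+2)$, which tends to $4$.
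\end{proof}

\section{Closing remarks}

We have not determined $K$ exactly. The Main Theorem locates $K-3$ within a factor of $2$.

The two halves of the proof concern the same obstruction. A present vertex with exactly two present neighbours acts as an edge that must be assigned to one of its ends, and this becomes impossible once such edges percolate. Lemma~\ref{col} makes the obstruction quantitative, while conditions (i) and (ii) of Lemma~\ref{sign} are designed to avoid it on the two sides of the graph.

Any improvement of Lemma~\ref{deg} feeds directly into \eqref{low}. The underlying question, how small the non-backtracking spectral radius of a graph with given average degree can be, also arises in work on the Moore bound for irregular graphs \cite{AHL,BEH}. For the upper bound, it is natural to try a non-uniform pairing of the stubs, and to let the type of a gap depend on the neighbouring numbers $k_i$.

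\end{document}
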